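\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\gr}{\operatorname{gr}}

\title[Double extensions and their chain conditions]
{Double extensions of regular algebras\\ and their chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hilbert basis theorem for the double Ore extensions of Zhang and Zhang: a connected graded double extension of a noetherian, Auslander regular, Cohen--Macaulay algebra has the same three properties. There is no restriction on the dimension of the base or on the exchange relations.
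\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

Coordinate algebras of noncommutative spaces are often built by adjoining one variable at a time. Hilbert's argument with leading coefficients then shows that they are noetherian. In other cases the variables can only be adjoined in pairs. Zhang and Zhang \cite{ZZ1} introduced for this purpose the \emph{double extensions} $B$ of an algebra $A$. These have two new generators and relations
\[
y_i\,a=\sum\nolimits_j\sigma_{ij}(a)\,y_j+\dots,\qquad y_2y_1=p\,y_1y_2+q\,y_1^2+\dots ,
\]
where $a\in A$ and the dots stand for terms of lower order in the $y$'s. They proved that the construction preserves Artin--Schelter regularity. They left open whether it preserves the noetherian, Auslander and Cohen--Macaulay properties, as graded Ore extensions do. The difficulty is that, unless the matrix $\sigma$ is triangular, the leading coefficients of a right ideal of $B$ need not form a right ideal of $A$.

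We show that these three properties, taken together, pass to every connected graded double extension (Theorem~\ref{thm:main}). This was known for a base of dimension two, through a classification \cite{ZZ2}; other earlier results are recalled in \S\ref{sec:ex}. We know of no noetherian Artin--Schelter regular algebra which fails our hypotheses. The question for an arbitrary noetherian base is not decided here (see \S\ref{sec:last}).

Our setting has features in common with the approach of Landi and Pagani \cite{LP} to a family of quadratic algebras in four generators. They impose no Yang--Baxter equation on the exchange matrix. They work instead with ordered monomials, and with the volume form spanning the top component of the exterior algebra, which is a pre-regular form in the sense of \cite{DV}. Analogues of these two tools appear here relative to the base $A$, for the graded algebra $S$ obtained from $B$ by dropping the lower order terms.

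In \S\ref{sec:koszul} the top component appears as an invertible $A$-bimodule, and we show that $S$ is coherent. In \S\ref{sec:dual} ordered monomials, which no longer give ideals of $A$, give an inequality between multiplicities. From it we obtain the Auslander and Cohen--Macaulay estimates for finitely presented $S$-modules, \emph{before} knowing that $S$ is noetherian. The chain condition is deduced from these estimates in \S\ref{sec:noeth}.

\section{The double extensions $B$}

We work over an arbitrary field $\K$. A connected graded algebra is an $\mathbb N$-graded algebra with finite-dimensional components and with $\K$ in degree zero. Modules are graded, and `noetherian' means left and right noetherian. We write $H_X(t)$ for the Hilbert series of $X$.

\subsection{Generators and relations}
The following is the connected graded case of the two-sided notion of \cite{ZZ1}.

\begin{defi}\label{def:de}
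Let $A$ be a graded subalgebra of a connected graded algebra $B$. Let $y_1,y_2\in B$ be homogeneous of positive degrees $m_1,m_2$, and put $F=A+Ay_1+Ay_2$. Then $B$ is a \emph{double extension} of $A$ if
\begin{enumerate}[(a)]
\item $F=A+y_1A+y_2A$;
\item $y_2y_1-p\,y_1y_2-q\,y_1^2\in F$ for some $p,q\in\K$, with $p\ne0$ and with $q=0$ unless $m_1=m_2$;
\item the monomials $y_1^iy_2^j$ are a basis of $B$ as a left $A$-module, and the monomials $y_2^jy_1^i$ are a basis as a right $A$-module.
\end{enumerate}
\end{defi}

The powers $F^r$, with $F^0=A$, filter $B$. We put
\[
S=\bigoplus\nolimits_{r\ge0}S_r,\qquad S_r=F^r/F^{r-1},
\]
and call $r$ the \emph{weight}. Thus $S$ is bigraded by degree and weight, and $S$-modules will be bigraded as well. For such a module, $M_r$ denotes the component of weight $r$. Let $C$ be the subalgebra of $S$ generated by $V=\K y_1+\K y_2\subset S_1$.

\begin{lem}\label{lem:S}
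Multiplication gives bijections $A\ot C_r\to S_r$ and $C_r\ot A\to S_r$. The algebra $C$ is defined by the single relation
\begin{equation}\label{w}
w=y_2\ot y_1-p\,y_1\ot y_2-q\,y_1\ot y_1 .
\end{equation}
\end{lem}
\begin{proof}
By (a), the words of length at most $r$ in the $y$'s span $F^r$ over $A$, on either side. By (b), modulo $F^{r-1}$ a word of length $r$ is a $\K$-linear combination of the $y_1^iy_2^j$ with $i+j=r$, and also of the $y_2^jy_1^i$. Induction on $r$ and (c) show that these two families are respectively a left and a right $A$-basis of $S_r$. Each is a $\K$-basis of $C_r$.
\end{proof}

The situation is unchanged on passing to opposite algebras. Statements proved for right modules therefore hold for left modules, and conversely.

\subsection{Examples}\label{sec:ex}

\subsubsection{Iterated Ore extensions}
Criteria for $B$ to be an iterated Ore extension of $A$ are given in \cite{CLM}. Graded Ore extensions preserve the three properties we study \cite{LS}.

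\subsubsection{Four generators}
Consider the algebras of \cite{LP} with $p_{10}=p_{32}=0$, $\ell_{10}=1$ and $\ell_{20}=\ell_{30}=\ell$. Their relations are $x_1x_0=x_0x_1$, $x_3x_2=x_2x_3$ and
\begin{align*}
x_2x_0&=\ell x_0x_2+p_{20}x_1x_3, & x_3x_1&=\ell x_1x_3+p_{31}x_0x_2,\\
x_3x_0&=\ell x_0x_3+p_{30}x_1x_2, & x_2x_1&=\ell x_1x_2+p_{21}x_0x_3,
\end{align*}
with $p_{20}p_{31}=p_{30}p_{21}=\ell^2-1$. They are double extensions of $\K[x_0,x_1]$ by $x_2,x_3$. Double extensions of two-dimensional regular algebras, generated in degree one, are shown in \cite{ZZ2} to be strongly noetherian, Auslander regular and Cohen--Macaulay. The proof goes through a list of 26 families.

\subsubsection{Noncommutative projective lines}
The algebra $S$ is a noncommutative symmetric algebra of the rank two bimodule $S_1$. Chain conditions for such algebras were established by Van den Bergh over smooth commutative bases \cite{VdB}, and by Chan and Nyman over division rings \cite{CN}.

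\subsection{Dimension and multiplicity}\label{sec:dim}
Let $R$ be a connected graded algebra whose Hilbert series is rational, converges for $|t|<1$, and has a pole of order $n$ at $t=1$. If a module $X$ has a finite resolution by finitely generated free modules, then $H_X=P_XH_R$ with $P_X\in\mathbb Z[t,t^{-1}]$. We denote by $\dim X$ the order of the pole of $H_X$ at $t=1$, with $\dim 0=-\infty$. For $\dim X\le\delta\le n$ we put
\[
e_\delta(X)=\lim_{t\to1^-}(1-t)^\delta H_X(t).
\]
This multiplicity is additive on exact sequences, and it vanishes exactly when $\dim X<\delta$. Since $P_X/(1-t)^{n-\delta}$ is a Laurent polynomial with integer coefficients,
\begin{equation}\label{discrete}
e_\delta(X)\in e_n(R)\,\mathbb N .
\end{equation}
If $R$ is noetherian of finite global dimension, all this applies to every finitely generated module, and $\dim$ is the Gelfand--Kirillov dimension \cite{SZ}. We are interested in the estimates
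\begin{align}
\dim\Ext^i_R(X,R)&\le n-i\qquad\text{for all } i,\label{D}\\
\Ext^i_R(X,R)&=0\qquad\qquad\text{for } i<n-\dim X.\label{V}
\end{align}
The next lemma is standard (cf.\ \cite{ATV}).

\begin{lem}\label{lem:euler}
Suppose that $X$ and all $\Ext^i_R(X,R)$ have finite resolutions by finitely generated free modules, and that \eqref{D} and \eqref{V} hold for $X$. If $\dim X\le\delta\le n$, then
\[
e_\delta\big(\Ext_R^{n-\delta}(X,R)\big)=e_\delta(X).
\]
\end{lem}
\begin{proof}
Put $c=n-\delta$. Dualizing a free resolution gives
\[
\sum\nolimits_i(-1)^iH_{\Ext^i_R(X,R)}(t)=P_X(t^{-1})H_R(t).
\]
Multiply by $(1-t)^\delta$ and let $t\to1$. As $(1-t)^c$ divides $P_X$, the right hand side tends to $(-1)^ce_\delta(X)$. On the left, the terms with $i<c$ are zero by \eqref{V}, and those with $i>c$ tend to zero by \eqref{D}.
\end{proof}

Let $R$ be noetherian of finite global dimension, and let $j(X)$ be the least $i$ with $\Ext^i_R(X,R)\neq0$. One calls $R$ \emph{Auslander regular} if $j(Z)\ge i$ for all submodules $Z\subset\Ext^i_R(X,R)$, and \emph{Cohen--Macaulay} if $j(X)+\dim X=n$ for $X\ne0$. Here $X$ runs over the finitely generated left and right modules; testing on graded modules is enough (cf.\ \cite{Lev}).

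These two properties together are equivalent to \eqref{D} and \eqref{V} for all such $X$. Indeed, they clearly imply the estimates. Conversely, \eqref{V} and Lemma~\ref{lem:euler} give $j(X)=n-\dim X$, and then \eqref{D} gives the Auslander condition.

From now until the end of \S\ref{sec:chain}, $A$ is noetherian, Auslander regular and Cohen--Macaulay, with $\dim A=n$. The series
\[
H_B(t)=H_S(t)=\frac{H_A(t)}{(1-t^{m_1})(1-t^{m_2})}
\]
has a pole of order $N:=n+2$ at $t=1$.

\section{The Koszul complex of $S$}\label{sec:koszul}

\subsection{The volume form}
The coefficient matrix of $w$ has determinant $p\ne0$, so $w$ is a pre-regular bilinear form. The algebra $C$ is an Ore extension of $\K[y_1]$, and is a noetherian Artin--Schelter regular domain of dimension two. Its Koszul complex
\begin{equation}\label{kosC}
0\to \K w\ot C\to V\ot C\to C\to\K\to0
\end{equation}
is exact, and so is the analogous complex of left modules. The cohomology $\Ext^\bullet_C(\K,C)$ is one-dimensional, in cohomological degree $2$ and weight $-2$.

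Let $Q$ be the kernel of the multiplication $S_1\ot_AS_1\to S_2$. By Lemma~\ref{lem:S}, the bimodule $Q$ is free on $w$ both as a left and as a right $A$-module. Hence $wa=\varphi(a)w$ for a graded automorphism $\varphi$ of $A$, and $Q$ is invertible. It plays the role of the top component in \cite{LP}. The automorphism $\varphi$ is the determinant of $\sigma$ studied in \cite{ZZ1}, where the following complex is also used:
\begin{equation}\label{kosS}
0\to Q\ot_AS\to S_1\ot_AS\to S\to A\to0 .
\end{equation}
This is a complex of $(A,S)$-bimodules. As a complex of right modules it is obtained by applying $-\ot_CS$ to \eqref{kosC}, so it is exact.

The module $\K$ has finite projective dimension over $A$, and hence over $S$ by \eqref{kosS}. The same holds on the other side. Thus all minimal free resolutions over $S$ have finite length.

\begin{lem}\label{lem:ext}
Let $X$ be a finitely generated right $A$-module, placed in weight $r$.
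\begin{enumerate}[\rm(i)]
\item $\Ext^i_S(X\ot_AS,S)=S\ot_A\Ext^i_A(X,A)$, with $\Ext^i_A(X,A)$ in weight $-r$.
\item Regard $X$ as an $S$-module killed by $S_{\ge1}$. Then $\Ext^i_S(X,S)$ is concentrated in weight $-r-2$. Up to a power of $t$, it has the Hilbert series of $\Ext^{i-2}_A(X,A)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), tensor a free resolution of $X$ with $S$, and use that $S$ is free over $A$ on both sides.

For (ii), the dual of the resolution \eqref{kosS} is obtained by applying $S\ot_C-$ to the dual of the resolution \eqref{kosC}. So $\Ext^k_S(A,S)$ vanishes for $k\ne2$, and $\Ext^2_S(A,S)$ is concentrated in weight $-2$. It therefore equals $\Hom_A(Q,A)$, which is free of rank one on either side. The spectral sequence
\[
\Ext^l_A\big(X,\Ext^k_S(A,S)\big)\Rightarrow\Ext^{k+l}_S(X,S)
\]
gives the claim.
\end{proof}

\subsection{Coherence}
Regular algebras of dimension two over a field are coherent \cite{Pi}. We need a relative statement of this kind.

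\begin{prop}\label{prop:coh}
The kernel $L$ of a homogeneous map $f:P'\to P$ between finitely generated free right $S$-modules is finitely generated.
\end{prop}
\begin{proof}
Let $I$ and $M$ be the image and the cokernel of $f$. We regard all these as $C$-modules graded by weight. Then $P$ and $P'$ are free, in general of infinite rank. As $C$ has global dimension two, $L$ is projective. Being bounded below, it is free. It is enough to bound the weights of a homogeneous $C$-basis of $L$, because each $L_r\subset P'_r$ is finitely generated over $A$.

Let $\Gamma^i=\varinjlim_k\Ext^i_C(C/C_{\ge k},-)$ be local cohomology, which commutes with direct sums. By \cite[Thm.~8.1]{AZ}, $\Gamma^0(C)=\Gamma^1(C)=0$. Moreover $\Gamma^2(C)$ is, up to an automorphism of $C$, the graded vector space dual of $C$, with top component in weight $-2$. In particular,
\begin{equation}\label{H2}
\Gamma^2(C)_s\,C_k\ne0\qquad\text{whenever } k\geq 0 \text{ and } s+k\le-2 .
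\end{equation}
Choose $r$ larger than the weights of the generators of $P'$, so that $\Gamma^2(P')_{\ge r}=0$. The long exact sequences give isomorphisms of $C$-modules
\[
\Gamma^2(L)_{\ge r}\simeq\Gamma^1(I)_{\ge r}\simeq\Gamma^0(M)_{\ge r}.
\]
Now $\Gamma^0(M)_r$ is the increasing union of the spaces $\{x\in M_r: xC_k=0\}$. These are $A$-submodules, since $AC_k=C_kA$. As $M_r$ is a noetherian $A$-module, a single $C_k$ kills $\Gamma^0(M)_r$, and hence kills $\Gamma^2(L)_r$. By \eqref{H2}, $L$ has no basis element of weight $\ge r+k+2$.
\end{proof}

We call an $S$-module \emph{finite} if it is bigraded and finitely presented. By the proposition, finite modules are closed under kernels, cokernels and extensions, and a finitely generated submodule of a finite module is finite. A finite module $M$ has a finite resolution by finitely generated free modules, and the modules $\Ext^i_S(M,S)$ are finite. Thus \S\ref{sec:dim} applies to finite modules, with $R=S$ and with $N$ in place of $n$.

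Each $M_r$ is finitely generated over $A$, and so is a finite $S$-module on which $S_{\ge1}$ acts by zero. It follows that $M/M_{\ge r}$ and $M_{\ge r}$ are finite.

\begin{lem}\label{lem:trunc}
Let $M$ be a finite right module. For all large $r$ there is an exact sequence
\begin{equation}\label{lin}
0\to Z^r\ot_AS\to M_r\ot_AS\to M_{\ge r}\to0 ,
\end{equation}
where $Z^r=\ker(M_r\ot_AS_1\to M_{r+1})$ is placed in weight $r+1$.
\end{lem}
\begin{proof}
Let $r$ exceed the weights of all generators in a finite free resolution of $M$. This resolution is also free over $C$, so $\Tor^C_\bullet(M,\K)_s=0$ for $s\geq r$. By the left version of \eqref{kosC}, this means that
\[
0\to M_{s-2}\ot\K w\to M_{s-1}\ot V\to M_s\to0
\]
is exact for $s\geq r$. The same complexes, with $M_{\ge r}$ in place of $M$, compute $\Tor^C_\bullet(M_{\ge r},\K)$. They show that $\Tor_0$ lies in weight $r$, that $\Tor_1$ lies in weight $r+1$, and that $\Tor_2=0$. So the minimal free resolution of $M_{\ge r}$ over $C$ is $0\to Z^r\ot C\to M_r\ot C$. By Lemma~\ref{lem:S} this is \eqref{lin}.
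\end{proof}

By Lemma~\ref{lem:ext}(i), the sequence \eqref{lin} has a long exact sequence of the form
\begin{multline}\label{les}
\cdots\to S\ot_A\Ext^i_A(M_r,A)\to S\ot_A\Ext^i_A(Z^r,A)\\
\to\Ext^{i+1}_S(M_{\ge r},S)\to S\ot_A\Ext^{i+1}_A(M_r,A)\to\cdots
\end{multline}

\section{The duals of finite modules}\label{sec:dual}

In this section we prove \eqref{D} and \eqref{V} for finite $S$-modules.

\subsection{Growth in the weight}
We first compare dimensions over $S$ with dimensions over $A$. Let $0\le\delta\le n$.

\begin{lem}\label{lem:rho}
Let $M$ be finite, with $\dim M_s\le\delta$ for all $s$. There are numbers $\rho=\rho_\delta(M)\ge0$ and $\kappa$ such that $e_\delta(M_s)=\rho s+\kappa$ for all large $s$. Moreover:
\begin{enumerate}[\rm(i)]
\item $\dim M\le\delta+2$, with equality if and only if $\rho\ne0$;
\item if $\dim M_s=\delta$ for all large $s$, then $\dim M\ge\delta+1$.
\end{enumerate}
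\end{lem}
\begin{proof}
A finite free resolution gives
\[
\sum_sH_{M_s}(t)\,u^s=\frac{\sum_a g_a(t)\,u^a}{(1-t^{m_1}u)(1-t^{m_2}u)}
\]
with finitely many rational functions $g_a$. Clearing the denominator shows that each $g_a$ has a pole of order at most $\delta$ at $t=1$. Let $\gamma_a$ be the limit of $(1-t)^\delta g_a(t)$. Then
\[
\sum\nolimits_se_\delta(M_s)\,u^s=(1-u)^{-2}\sum\nolimits_a\gamma_au^a ,
\]
which gives the first claim with $\rho=\sum_a\gamma_a$. Setting $u=1$ in the first identity gives $e_{\delta+2}(M)=\rho/(m_1m_2)$, and so (i). In the situation of (ii), $\sum_se_\delta(M_s)$ diverges by \eqref{discrete}. Hence $(1-t)^\delta H_M(t)$ is unbounded as $t\to1^-$.
\end{proof}

The function $\rho_\delta$ is additive on exact sequences. On a module induced from an $A$-module $Y$ its value is $e_\delta(Y)$. The next lemma takes the place of leading coefficients. It is a count of monomials in the manner of Macaulay and Sperner.

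\begin{lem}\label{lem:growth}
Let $Y$ be a finitely generated left $A$-module with $\dim Y\le\delta$, placed in weight $0$. For a submodule $G$ of $S\ot_AY$, the sequence
\[
e_\delta(G_s)/(s+1),\qquad s\ge0,
\]
is non-decreasing. For a quotient module $G$ it is non-increasing.
\end{lem}
\begin{proof}
For $S\ot_AY$ itself the sequence is constant, so it suffices to treat submodules. Choose a totally ordered homogeneous basis $(b_\alpha)$ of $Y$ over $\K$. The monomials $y_1^iy_2^j\ot b_\alpha$ are a basis of $S\ot_AY=C\ot Y$. We order those of a given weight first by $j$ and then by $\alpha$.

Let $h_{ij}(t)$ be the sum of $t^{\deg b_\alpha}$ over those $\alpha$ for which $y_1^iy_2^j\ot b_\alpha$ is the leading monomial of a bihomogeneous element of $G$. Then
\[
H_{G_s}(t)=\sum\nolimits_{i+j=s}t^{im_1+jm_2}h_{ij}(t).
\]
Put $\Sigma_s=\sum_{i+j=s}h_{ij}$. For $0<t<1$ we have $t^{s(m_1+m_2)}\Sigma_s\le H_{G_s}\le\Sigma_s$. So $(1-t)^\delta\Sigma_s(t)$ tends to $e_\delta(G_s)$.

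By \eqref{w}, $y_2\cdot y_1^iy_2^j\in p^i\,y_1^iy_2^{j+1}+\K\,y_1^{i+1}y_2^j$. Hence multiplication by $y_1$ or $y_2$ raises the corresponding exponent of the leading monomial by one, and leaves $\alpha$ unchanged. Therefore $h_{i+1,j}\ge h_{ij}$ and $h_{i,j+1}\ge h_{ij}$ coefficientwise, and
\[
(s+1)\Sigma_{s+1}=\sum_{i+j=s}\big((i+1)h_{i+1,j}+(j+1)h_{i,j+1}\big)\ge(s+2)\Sigma_s .
\]
Now multiply by $(1-t)^\delta$ and let $t\to1^-$.
\end{proof}

\subsection{The dimension of the duals}
Read directly, the sequence \eqref{les} misses the estimate \eqref{D} by one. We recover the difference by letting $r$ tend to infinity.

\begin{prop}\label{prop:D}
For every finite module $M$ and every $i$, one has $\dim\Ext^i_S(M,S)\le N-i$.
\end{prop}
\begin{proof}
The modules with this property are closed under extensions. They include those concentrated in one weight, by Lemma~\ref{lem:ext}(ii) and \eqref{D} for $A$. So we may assume that $M=M_{\ge r_0}$, with \eqref{lin} exact for all $r\ge r_0$. The case $i=0$ is trivial.

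Fix $i\ge0$, and put $G=\Ext^{i+1}_S(M,S)$ and $\delta=n-i$. We must show that $\dim G\le\delta+1$. If $\delta<0$, then $G=0$ by \eqref{les}. Assume $\delta\geq0$.

For $r\ge r_0$ let $G^r=\Ext^{i+1}_S(M_{\ge r},S)$. Let $U^r\subset G^r$ be the image of $S\ot_A\Ext^i_A(Z^r,A)$ in \eqref{les}. By \eqref{D} for $A$,
\[
\dim\Ext^i_A(Z^r,A)\le\delta,\qquad\dim\Ext^{i+1}_A(M_r,A)<\delta .
\]
So every component of $G^r$ has dimension at most $\delta$, and $e_\delta(G^r_s)=e_\delta(U^r_s)$. In particular Lemma~\ref{lem:rho} applies to $G=G^{r_0}$. Write $e_\delta(G_s)=\rho s+\kappa$ for large $s$.

By Lemma~\ref{lem:ext}(ii), all $\Ext^k_S(M/M_{\ge r},S)$ lie in weights $\le-r_0-2$. Hence $G_s\simeq G^r_s$ for $s>-r_0-2$. Thus $e_\delta(U^r_s)=\rho s+\kappa$ for large $s$, with $\rho$ and $\kappa$ independent of $r$.

On the other hand, $U^r$ is a quotient of a module induced from weight $-r-1$. By Lemma~\ref{lem:growth}, the sequence
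\[
\frac{\rho s+\kappa}{s+r+2}=\rho+\frac{\kappa-(r+2)\rho}{s+r+2}
\]
is non-increasing for large $s$. Therefore $\kappa\ge(r+2)\rho$ for every $r\ge r_0$, which forces $\rho=0$. Lemma~\ref{lem:rho}(i) gives $\dim G\le\delta+1$.
\end{proof}

\subsection{The vanishing of the duals}
We start with a weak form of \eqref{V}. If $M$ is finite and $\dim M_s\le\delta$ for all $s$, then
\begin{equation}\label{weak}
\Ext^i_S(M,S)=0\qquad\text{for } i<n-\delta .
\end{equation}
This follows from \eqref{V} for $A$, by applying \eqref{les} to $M_{\ge r}$ and Lemma~\ref{lem:ext}(ii) to the components of $M/M_{\ge r}$. Here $\dim Z^r\le\delta$, because $Z^r\subset M_r\ot V$.

\begin{prop}\label{prop:V}
For every finite module $M$, one has $\Ext^i_S(M,S)=0$ for $i<N-\dim M$.
\end{prop}
\begin{proof}
Again the property is stable under extensions, and by Lemma~\ref{lem:ext}(ii) it holds for modules concentrated in one weight. For large $s$ the module $M_{s+1}$ is a quotient of $M_s\ot_AS_1$, so $\dim M_s$ is eventually constant. We may thus assume that $M=M_{\ge r}$, that \eqref{lin} is exact, and that $\dim M_s=\delta\ge0$ for all $s\ge r$. Put $c=n-\delta$.

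By Lemma~\ref{lem:rho}, $\dim M$ is $\delta+2$ or $\delta+1$. In the first case the claim is \eqref{weak}. In the second case we must also show that $G=\Ext^c_S(M,S)$ vanishes. We then have $\rho_\delta(M)=0$, that is $e_\delta(M_r)=e_\delta(Z^r)$.

Since $\Ext^{c-1}_A(Z^r,A)=0$, the sequence \eqref{les} reads
\[
0\to G\to S\ot_A\Ext^c_A(M_r,A)\to S\ot_A\Ext^c_A(Z^r,A)\to\Ext^{c+1}_S(M,S).
\]
By Lemma~\ref{lem:euler} for $A$, the function $\rho_\delta$ takes the same value on the two induced modules. The image of the last map has dimension at most $\delta+1$ by Proposition~\ref{prop:D}, so $\rho_\delta$ vanishes on it. Hence $\rho_\delta(G)=0$.

Now $G$ is a submodule of an induced module. By Lemma~\ref{lem:growth}, a single component with $e_\delta(G_s)>0$ would give $\rho_\delta(G)>0$. So $\dim G_s\le\delta-1$ for all $s$. By \eqref{weak} for left modules, $\Ext^i_{S^{\rm op}}(G,S)=0$ for $i\le c$.

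Finally, free resolutions of $M$ and $G$ give the usual isomorphism
\[
\RHom_{S^{\rm op}}\big(G,\RHom_S(M,S)\big)\simeq\RHom_S\big(M,\RHom_{S^{\rm op}}(G,S)\big).
\]
The right hand side has no cohomology in degrees $\le c$. By \eqref{weak} for $M$, the cohomology of the left hand side in degree $c$ is $\Hom_{S^{\rm op}}(G,G)$. Therefore $G=0$.
\end{proof}

\section{The chain condition for $B$}\label{sec:noeth}

\subsection{The algebra $S$}\label{sec:chain}
Over noetherian Auslander regular rings, the duals of a module control its submodules of given dimension \cite{Bj,ATV}. Such a bound needs only coherence, and it implies the chain condition.

\begin{prop}\label{prop:noeth}
The algebra $S$ is noetherian.
\end{prop}
\begin{proof}
Let $T$ be a finitely generated submodule of a finite module $M$, with $\dim T\le\delta\leq N$. Put $c=N-\delta$ and consider the exact sequence
\[
\Ext^c_S(M,S)\to\Ext^c_S(T,S)\to\Ext^{c+1}_S(M/T,S).
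\]
By Proposition~\ref{prop:D}, the first term has dimension at most $\delta$ and the last has dimension less than $\delta$. By Propositions~\ref{prop:D} and \ref{prop:V}, Lemma~\ref{lem:euler} applies to $T$. Hence
\begin{equation}\label{bound}
e_\delta(T)=e_\delta\big(\Ext^c_S(T,S)\big)\le e_\delta\big(\Ext^c_S(M,S)\big),
\end{equation}
and this bound does not depend on $T$.

We claim that, in any finite module $M$, every chain $T^1\subset T^2\subset\cdots$ of finitely generated submodules of dimension at most $\delta$ is stationary. We use induction on $\delta\le N$. For $\delta=-1$ all $T^k$ are zero. For $\delta\ge0$, the numbers $e_\delta(T^k)$ are non-decreasing, are bounded by \eqref{bound}, and lie in $e_N(S)\,\mathbb N$ by \eqref{discrete}. So they are constant from some index $k_0$ on. The submodules $T^k/T^{k_0}$ of the finite module $M/T^{k_0}$ then have dimension at most $\delta-1$, and the induction hypothesis applies.

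Taking $M=S$ and $\delta=N$, we see that every bigraded right ideal is finitely generated. The same follows for an arbitrary right ideal, by passing to leading components for the lexicographic order on $\mathbb N^2$. Left ideals are treated symmetrically.
\end{proof}

\subsection{The lower order terms}
It remains to return from $S$ to $B$.

\begin{thm}\label{thm:main}
Let $B$ be a connected graded double extension of $A$. Then $B$ is noetherian, Auslander regular and Cohen--Macaulay if and only if $A$ is. In that case $\dim B=\dim A+2$, and $B$ is a domain and a maximal order in its division ring of fractions.
\end{thm}
\begin{proof}
Suppose that $A$ has the three properties. As $S=\gr B$ is noetherian, so is $B$. Give a finitely generated graded $B$-module $M$ the filtration defined by a finite set of homogeneous generators. It is a finite filtration in each degree, and $\gr M$ is a finite $S$-module with the Hilbert series of $M$.

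A finite free resolution of $\gr M$ lifts to a filtered graded free resolution of $M$. So $B$ has finite global dimension. Dualizing the two resolutions shows that $\gr\Ext^i_B(M,B)$ is a subquotient of $\Ext^i_S(\gr M,S)$ (cf.\ \cite{Bj}). Hence Propositions~\ref{prop:D} and \ref{prop:V} give \eqref{D} and \eqref{V} for $B$, with $N$ in place of $n$. By \S\ref{sec:dim}, $B$ is Auslander regular and Cohen--Macaulay. A noetherian connected graded algebra with these properties is a domain \cite[Thm.~4.8]{Lev} and a maximal order \cite{St}.

Conversely, suppose that $B$ has the three properties. Since $B$ is free over $A$ on both sides, $A$ is noetherian. The functor $-\ot_AB$ preserves minimal free resolutions, so $A$ has finite global dimension. Induction from $A$ to $B$ raises dimensions by two, and
\[
\Ext^i_B(X\ot_AB,B)=B\ot_A\Ext^i_A(X,A).
\]
Thus \eqref{D} and \eqref{V} descend from $B$ to $A$.
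\end{proof}

The theorem can be iterated, and combined with the result of \cite{LS} on Ore extensions. Its hypotheses hold for the Artin--Schelter regular algebras of dimension at most three generated in degree one \cite{ATV,Lev}, and for the elliptic Sklyanin algebras of every dimension \cite{TV}.

\begin{cor}
Any algebra obtained from one of these by a finite sequence of connected graded Ore extensions and double extensions is a noetherian, Auslander regular, Cohen--Macaulay domain.
\end{cor}

\begin{rem}
Let $A\ot_\tau C$ be a twisted tensor product of $A$ with a plane $C$ given by \eqref{w}. If $\tau$ is bijective and preserves the degrees of both factors, this is a double extension. So it is noetherian whenever $A$ is as in Theorem~\ref{thm:main}, with no further condition on $\tau$.
\end{rem}

\section{On more general bases}\label{sec:last}

The proof of Proposition~\ref{prop:coh} uses only the weight grading and the chain condition on $A$. So for a double extension of any noetherian algebra, graded or not, the algebra $S$ is coherent with respect to the weight grading.

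The remaining steps need more. The grading of $A$ and its finite global dimension supply a multiplicity which is discrete and is doubled by $-\ot_AS_1$. The Auslander and Cohen--Macaulay conditions supply the bound \eqref{bound}. We do not know whether $B$ stays noetherian when these hypotheses are dropped.

\end{document}
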